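\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tu}{\tilde u}
\newcommand{\dts}{\partial_t^{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
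\newtheorem{Remark}{Remark}

\begin{document}

\title{A Kato type Theorem for several rigid bodies, with convergence of the accelerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sueur extended Kato's criterion for the inviscid limit to one rigid body moving in $\R^3$. He asked what happens with several bodies or a container, with planar flows of infinite energy, and for the time derivatives of the body's velocity.
We prove the criterion for any number of bodies in a bounded domain, an exterior domain or the whole space, in dimensions two and three, as long as the inviscid motion has no collision. Planar flows of infinite energy are included, and Kato's condition is weakened to a one-sided condition in measure.
We then show that it forces the accelerations of the bodies to converge, in $L^p(0,T)$ for $p<4/3$ and in $L^{3/2}$ away from the initial time. The exponent $4/3$ is optimal.
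Without Kato's condition, the accelerations are bounded uniformly in the viscosity away from collisions, and the distance to the inviscid motion is controlled by the integral of the cube of its slip velocity.
\end{abstract}

\section{Introduction}

This paper concerns rigid bodies moving in an incompressible fluid which adheres to their boundaries, when the viscosity $\nu$ tends to $0$.
Whether the motion converges to the one given by the Euler equations is unknown, even for a fluid alone in a fixed domain. We do not settle that problem.
We characterize the convergence in a general geometry, and we study the forces exerted on the bodies in the limit.

\subsection{A short review of earlier results.}

In a fixed bounded domain, Kato \cite{Kato} proved that Leray solutions converge in the energy norm to a classical Euler solution if and only if the energy dissipated within distance $c\nu$ of the boundary tends to $0$.
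The gradient may be replaced by the vorticity, or by $\nu^{-1}$ times the velocity \cite{Kelliher}. There are also a criterion on the wall stress \cite{BT} and a one-sided criterion on the vorticity \cite{CKV}.
Vasseur and Yang \cite{VY1,VY2} obtained a weak $L^{3/2}$ estimate, uniform in $\nu$, for suitable local averages of the wall stress. They deduced that the limiting squared distance to the Euler flow is at most a constant times $T\sup|u^E|^3$, the supremum being taken on the boundary.

Sueur \cite{Sueur} proved Kato's theorem for one rigid body in $\R^3$, with convergence of the body's velocity. His proof takes place in the frame of the body, where the viscous and inviscid fluids occupy the same fixed domain. He left three questions open:
\begin{enumerate}
\item the case of several bodies, or of a bounded container, where no such frame exists;
\item the case of planar flows with infinite energy;
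\item the convergence of the time derivatives of the body's velocity.
\end{enumerate}
Later works treat one body with Navier slip conditions \cite{PS,CKNRT}, or one body in a compressible fluid filling $\R^3$ \cite{BNR}. For Navier conditions, Planas and Sueur \cite{PS} used the added mass effect to show that the body's velocity is in $H^1$ in time. With the no-slip condition, that computation leaves a wall stress term which has no direct meaning for a Leray solution.
To our knowledge the three questions have remained open for the no-slip condition, and they are the subject of this paper.

\subsection{The case of a fluid with several rigid bodies.}

Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a connected open set with compact, smooth, possibly empty boundary. We regard $\cS_0:=\R^d\setminus\Omega$ as a solid at rest.
At time $0$ there are $N\geq0$ disjoint bodies $\cS_1^0,\dots,\cS_N^0\subset\Omega$. They are closures of smooth bounded domains and have bounded positive densities $\rho_i$. The rest $\cF_0$ of $\Omega$ is connected and filled with a fluid of density $1$.

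A configuration is a list $q=(q_1,\dots,q_N)$ of displacements $q_i(y)=h_i+Q_iy$, with $Q_i\in SO(d)$. We view it as a point of a Euclidean space and put $q_0:=\mathrm{Id}$. The initial configuration $q^0$ consists of identity maps.
We write $\cS_i(q):=q_i(\cS_i^0)$ for the bodies and $\cF(q)$ for the fluid domain. We denote by $\cQ$ the set of configurations in which $\cS_0,\dots,\cS_N$ are pairwise disjoint.
The density $\rho_q$ is $\rho_i\circ q_i^{-1}$ in $\cS_i(q)$ for $i\geq1$, and $1$ elsewhere.

We use the notations $(\nabla u)_{jk}=\partial_ku_j$, $D(u)=\frac12(\nabla u+\nabla u^T)$ and $\curl u=\frac12(\nabla u-\nabla u^T)$. For a matrix field, $(\div a)_j=\sum_k\partial_ka_{jk}$. A rigid field is a field $x\mapsto\ell+Ax$ with $A$ skew symmetric.
The velocity of the $i$-th solid is the rigid field $u_i$ such that $\dot q_i=u_i\circ q_i$. With a constant gravity $g$, the equations are
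\begin{gather*}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+g,\qquad \div u=0\qquad\text{in }\cF(q(t)),\\
u=u_i\qquad\text{on }\partial\cS_i(q(t)),\quad 0\leq i\leq N,\\
\int_{\cS_i}\rho_q(\partial_tu_i+u_i\cdot\nabla u_i-g)\cdot\lambda\,dx=\int_{\partial\cS_i}\big(2\nu D(u)n-pn\big)\cdot\lambda .
\end{gather*}
The last line expresses Newton's laws. It holds for $1\leq i\leq N$ and all rigid fields $\lambda$, and the unit normal $n$ points into the fluid.
In the Euler system, $\nu=0$ and the boundary condition becomes $u\cdot n=u_i\cdot n$.

\section{Weak formulations and change of variables}

Let
\[
\cH(q):=\{\phi\in L^2(\R^d)\ /\ \div\phi=0\text{ in }\R^d,\ \phi=0\text{ in }\cS_0,\ \phi\text{ is rigid in each }\cS_i(q)\},
\]
with the inner product $(\phi,\phi')_q:=\int\rho_q\,\phi\cdot\phi'$. Its norm $\|\cdot\|_q$ is equivalent on $\cH(q)$ to the $L^2$ norm $\|\cdot\|_2$, uniformly in $q$.
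We denote by $\phi_i$ the rigid field equal to $\phi$ in $\cS_i(q)$.

\begin{Definition}\label{DefSlip}
A slip field along a $C^1$ path $q(t)$ in $\cQ$ is a field $\phi(t)\in\cH(q(t))$ which is Lipschitz in $(t,x)$ separately in the fluid and in each solid, and such that $\phi$, $\partial_t\phi$ and $\nabla\phi$ are in $L^\infty_t(L^2\cap L^\infty)$. Its slip is the tangent field $[\phi]:=\phi|_{\cF}-\phi_i$ on $\partial\cS_i$.
\end{Definition}

Derivatives of slip fields are always taken separately in each region. If $u(t)\in\cH(q(t))$ is bounded in $L^2$ and $\dot q_i=u_i\circ q_i$, the transport formula for two slip fields reads
\begin{equation}\label{transport}
\frac{d}{dt}(\phi,\phi')_q=(\partial_t\phi+u\cdot\nabla\phi,\phi')_q+(\phi,\partial_t\phi'+u\cdot\nabla\phi')_q .
\end{equation}
We absorb the hydrostatic pressure in $p$, so that gravity acts through $(\rho_q-1)g$, with potential energy $\cP(q):=-\int(\rho_q-1)\,g\cdot x\,dx$.

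\subsection{Case of the Navier-Stokes equations}

For a slip field $\phi$ we set
\begin{gather}
\cB(u,\phi):=\int\Big(\rho_q\,u\cdot(\partial_t\phi+u\cdot\nabla\phi)+(\rho_q-1)g\cdot\phi\Big)dx,\nonumber\\
\cW_t(\phi):=\int_0^t\Big(\cB(u,\phi)-2\nu\int_{\cF}D(u):D(\phi)\,dx\Big)ds-\big[(u,\phi)_q\big]_0^t .\label{defW}
\end{gather}
We also set $\cD(t):=2\nu\int_0^t\|D(u)\|_2^2\,ds=\nu\int_0^t\|\nabla u\|_2^2\,ds$, the norms being taken over $\R^d$.

\begin{Definition}\label{DefLeray}
A Leray solution with datum $u_0\in\cH(q^0)$ is a pair $q\in C^1(I;\cQ)$, $u\in C_w(I;L^2(\R^d))\cap L^2(I;H^1(\R^d))$ with the following properties.
\begin{itemize}
\item Either $I=[0,T]$, or $I=[0,T^*)$ with $T^*\leq T$ and $q(t)$ tends to a configuration with a contact as $t\to T^*$.
\item $(q,u)(0)=(q^0,u_0)$, $u(t)\in\cH(q(t))$ and $\dot q_i=u_i\circ q_i$.
\item $\cW_t(\phi)=0$ for all $t\in I$ and all compactly supported Lipschitz fields $\phi$ such that $\phi(s)\in\cH(q(s))$.
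\item For all $t\in I$,
\begin{equation}\label{energy}
\tfrac12\|u(t)\|_{q(t)}^2+\cP(q(t))+\cD(t)\leq\tfrac12\|u_0\|_{q^0}^2+\cP(q^0).
\end{equation}
\end{itemize}
\end{Definition}

This is the usual notion, stopped at the first collision; see \cite{Serre,DE,SST,Feireisl} for existence results. Our results apply to every such solution.
Since $|\frac d{dt}\cP(q)|\leq C\|u\|_2$, the energy inequality gives
\begin{equation}\label{bounds}
\|u(t)\|_2+|\dot q(t)|+\cD(t)\leq C,
\end{equation}
where $C$ is independent of $\nu$ when $u_0$ is bounded in $L^2$.

A slip field with $[\phi]=0$ is Lipschitz. It can be truncated at infinity, by a cut-off and Bogovski\u\i's correction on large annuli, with convergence of $\phi$ in $L^2_tH^1$ and in $H^1_tL^2$, and with a uniform bound in $L^\infty_tH^1$. As $u\in L^2_tL^4$, we get $\cW_t(\phi)=0$ for such a field. Hence
\begin{equation}\label{onlyslip}
\cW_t(\phi)\text{ depends only on the slip }[\phi].
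\end{equation}
For a smooth solution, $\cW_t(\phi)=2\nu\int_0^t\int_{\partial\cF}D(u)n\cdot[\phi]$ is the work of the wall friction against this slip.

\subsection{Case of the Euler equations}

\begin{Definition}\label{DefEuler}
A Lipschitz Euler solution is a path $q^E\in C^1([0,T];\cQ)$ with $q^E(0)=q^0$, together with a slip field $u^E$ along it, such that $\dot q_i^E=u_i^E\circ q_i^E$ and such that, for almost every $t$,
\[
\Xi:=\rho_{q^E}(\partial_tu^E+u^E\cdot\nabla u^E)-(\rho_{q^E}-1)g\quad\text{is orthogonal in $L^2$ to }\cH(q^E(t)).
\]
\end{Definition}

The orthogonality encodes both the Euler equations and Newton's laws. The classical solutions of \cite{Sueur,HST,GST} belong to this class before any collision.
By \eqref{transport}, the energy $\frac12\|u^E\|^2_{q^E}+\cP(q^E)$ is constant, and for every slip field $\phi$ along $q^E$,
\begin{equation}\label{Eulerweak}
\frac d{dt}(u^E,\phi)_{q^E}=\cB(u^E,\phi).
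\end{equation}

\subsection{Change of variables}

We compare two configurations by the classical device of \cite{IW}, which was used for uniqueness questions in \cite{GS,CKNRT}. The proof of the following lemma is in the Appendix.

\begin{Lemma}\label{LemDiffeo}
Let $\cK_0\subset\cQ$ be compact. There is $\eps_0>0$ such that any configuration $q$ within distance $\eps_0$ of some $q^*\in\cK_0$ is in $\cQ$, and there are volume preserving diffeomorphisms $\Lambda_{q^*,q}$ of $\R^d$, smooth in $(q^*,q,x)$, such that:
$\Lambda_{q^*,q}=q_i\circ(q_i^*)^{-1}$ near $\cS_i(q^*)$ for $0\leq i\leq N$; $\Lambda_{q^*,q}=\mathrm{Id}$ outside a fixed compact set; and $\Lambda_{q^*,q^*}=\mathrm{Id}$.
\end{Lemma}

\section{Statement of the main results}

We fix a Lipschitz Euler solution on $[0,T]$. For each $\nu\in(0,1]$ we consider a Leray solution $(q,u)$, defined on $I$, and we assume that
\begin{equation}\label{data}
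u_0\to u^E(0)\ \text{ in }L^2\quad\text{as }\nu\to0 .
\end{equation}
For $c>0$ the Kato layers are the space-time sets
\[
\Gamma^i_{c\nu}:=\{(t,x)\ /\ t\in I,\ x\in\cF(q(t)),\ \dist(x,\cS_i(q(t)))<c\nu\},\qquad \Gamma_{c\nu}:=\bigcup_{i=0}^N\Gamma^i_{c\nu}.
\]
For $x$ near $\partial\cS_i(q(t))$, let $x^\flat$ be the nearest point of that boundary. The Euler slip, carried over to the $i$-th solid of the viscous system, is
\[
\psi_i^E(t,x):=Q_i(Q_i^E)^T\,[u^E]\big(t,q_i^E(q_i^{-1}(x^\flat))\big).
\]

\begin{Theorem}\label{ThKato}
Let $c>0$, and let $\mathsf Lu$ be any one of $\nabla u$, $D(u)$, $\curl u$. The following conditions are equivalent as $\nu\to0$.
\begin{enumerate}
\item[(i)] $I=[0,T]$ for small $\nu$, $q\to q^E$ in $C^1([0,T])$, and $\sup_{[0,T]}\|u-u^E\|_2\to0$.
\item[(ii)] $I=[0,T]$ for small $\nu$, $q(T)\to q^E(T)$, and $u(T)\rightharpoonup u^E(T)$ weakly in $L^2$.
\item[(iii)] $\sup_I\cD\to0$.
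\item[(iv)] $\nu\int_{\Gamma_{c\nu}}|\mathsf Lu|^2\,dx\,dt\to0$.
\item[(v)] For every $\eps>0$, the set $\{(t,x)\in\Gamma_{c\nu}\ /\ \nu|\mathsf Lu|>\eps\}$ has measure $o(\nu)$.
\item[(vi)] For every $\eps>0$ and every $i$, the set $\{(t,x)\in\Gamma^i_{c\nu}\ /\ (u-u_i)\cdot\psi_i^E>\eps\}$ has measure $o(\nu)$.
\end{enumerate}
\end{Theorem}

For $N=1$ and $\Omega=\R^3$ this contains the theorem of \cite{Sueur}. The absence of viscous collisions is not assumed in (iii)--(vi); it is part of the conclusion.
By (vi), convergence can fail only if the fluid follows the Euler slip, at a speed of order one, in a positive proportion of Kato's layer.

The next result needs none of these conditions.

\begin{Theorem}\label{ThSep}
Let
\[
Z:=|q-q^E|^2+|\dot q-\dot q^E|^2+\|u-u^E\|^2_{L^2(\cF(q)\cap\cF(q^E))}+\cD .
\]
There is $C$, depending only on the solids, on $g$, on $T$ and on the Euler solution, such that for all $t\in[0,T]$,
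\[
\limsup_{\nu\to0}\ \sup_{I\cap[0,t]}Z\leq C\int_0^t\int_{\partial\cF(q^E(s))}\big|[u^E]\big|^3 .
\]
\end{Theorem}

This is a version for moving bodies of the bound of \cite{VY2}, with the $L^3$ norm of the slip on the right-hand side.

We turn to the accelerations. In Section \ref{SecAdded} we define the inviscid acceleration $\cA(q,u)$, for $q\in\cQ$ and $u\in\cH(q)$. It does not depend on $\nu$, and $\ddot q^E=\cA(q^E,u^E)$. It is continuous for the strong $L^2$ topology, and bounded when $q$ is in a compact set and $u$ is bounded in $L^2$.

\begin{Theorem}\label{ThAcc}
Let $\cK\subset\cQ$ be compact and $E_0>0$. There is $C$ with the following property. If $\nu\in(0,1]$ and if a Leray solution satisfies $\|u_0\|_2\leq E_0$ and $q([0,T_1])\subset\cK$, then $\dot q$ is absolutely continuous on $[0,T_1]$ and $\ddot q=\cA(q,u)+f_1+f_2$, where
\begin{gather*}
\|f_1\|_{L^{3/2}(0,T_1)}\leq C\big(\cD(T_1)^{1/2}+\nu^{1/4}\big),\\
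|f_2(t)|\leq C\,\mathcal I(t),\qquad \mathcal I(t):=\min\big(\nu^{1/4}t^{-3/4},\ (1+\|u_0\|_\infty)\,\nu^{1/2}t^{-1/2}\big).
\end{gather*}
Consequently, under any of the conditions of Theorem \ref{ThKato},
\[
\ddot q\to\ddot q^E\quad\text{in }L^p(0,T)\text{ for all }p<\tfrac43,\quad\text{and in }L^{3/2}(\tau,T)\text{ for all }\tau>0 .
\]
If moreover $u_0$ is bounded in $L^\infty$, the convergence holds in $L^{3/2}(0,T)$.
\end{Theorem}

The exponent $4/3$ cannot be reached, whatever the geometry.

\begin{Theorem}\label{ThSharp}
Let $N\geq1$, let $\nu,\eps\in(0,1]$, and let $u_*\in\cH(q^0)\cap L^\infty$. There is a divergence free field $v_*\in C_c^\infty(\cF_0)$ with $\|v_*\|_2\leq\eps$ such that every Leray solution with datum $u_*+v_*$ satisfies $\|\ddot q\|_{L^{4/3}(I)}\geq1/\eps$.
\end{Theorem}

Take for instance $g=0$, $u_*=u^E=0$ and $\eps=\nu$. The data are smooth and Kato's condition holds, by \eqref{energy}. Yet $\ddot q$ is unbounded in $L^{4/3}(0,T)$, and therefore also in $W^{1,1}(0,T)$.
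Thus, under \eqref{data}, the third question has a positive answer for the first derivative of the velocities and a negative one on $(0,T)$ for the higher derivatives.
The second question is answered in Section \ref{SecInf}.

Two points remain open. We do not know whether the conditions of Theorem \ref{ThKato} always hold. We also do not know whether $3/2$ is the best exponent away from $t=0$. It is the one suggested by dimensional analysis, since a stress scales as the square of a velocity and a dissipation per unit area as its cube.

\section{Beginning of the proof of Theorem \ref{ThKato}}

\subsection{Easy part}\label{SecEasy}

Clearly (i) implies (ii). Assume (ii). Then $\rho_{q(T)}\to\rho_{q^E(T)}$ boundedly and in measure, so that $\sqrt{\rho_q}\,u\rightharpoonup\sqrt{\rho_{q^E}}\,u^E$ at time $T$. We take the upper limit of $\cD(T)$ in \eqref{energy}, using \eqref{data} and the conservation of the Euler energy, and we obtain (iii).
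Next, (iii) implies (iv), and (iv) implies (v) by Chebyshev's inequality.

If (i) holds, then so does (iii), and Poincar\'e's inequality across the layer gives
\[
\nu^{-1}\int_{\Gamma^i_{c\nu}}|u-u_i|^2\leq C\nu\int_{\Gamma^i_{c\nu}}|\nabla(u-u_i)|^2\to0 .
\]
This yields (vi). It remains to prove that each of (v) and (vi) implies (i).

\subsection{Kato type ``fake'' layers}\label{SecFake}

We consider a Leray solution on an interval $[0,T_1]$ where $q$ stays in a compact set $\cK\subset\cQ$, and a slip field $\phi$ along $q$. Constants may depend on $\cK$, on the bound \eqref{bounds} and on the bounds of $\phi$ in Definition \ref{DefSlip}, but not on $\nu$.

Let $z(t,x):=\dist(x,\partial\cF(q(t)))$ in the fluid. Fix $z_0\in(0,1]$ so small that $\{z\leq z_0\}$ is a disjoint union of collars, one around each $\partial\cS_i$, in which $z$ is smooth. We extend the normal by $n:=\nabla z$. In the $i$-th collar we set
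\[
\tu:=u-u_i,\qquad A:=\nabla u_i,\qquad \tilde\phi:=\phi-\phi_i,\qquad \psi(t,x):=[\phi](t,x^\flat),\qquad \dts:=\partial_t+u_i\cdot\nabla .
\]
Thus $\dts z=0$, and $\tu$ vanishes on the boundary. We denote by $\langle f\rangle(t,z)$ the integral of $f$ over a level surface of $z$.
We fix a smooth cut-off $\kappa(z)\in[0,1]$, equal to $1$ on $[0,z_0/2]$ and supported in $[0,z_0)$.
Integration along the normals and Hardy's inequality give
\begin{gather}
\int_{z<z_0}\frac{|\tu|^2}{z}\,dx+\sup_{z}\langle|\tu|^2\rangle\leq C\|\tu\|_{L^2(z<z_0)}\|\nabla\tu\|_{L^2(z<z_0)}\leq C(1+\|\nabla u\|_2),\label{hardy}\\
\int_{z<\delta}|\tu|^2\,dx\leq C\delta^2\int_{z<\delta}|\nabla\tu|^2\,dx\qquad(\delta\leq z_0).\label{poinc}
\end{gather}

As in \cite{Kato}, the layers are built from a skew symmetric potential. The following version, proved in the Appendix, loses no derivative.

\begin{Lemma}\label{LemPot}
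There is a Lipschitz field $b$ in the collars, with $b\cdot n=0$, such that $a:=b\otimes n-n\otimes b$ satisfies $\div a=\tilde\phi$, and
\[
|b-z\psi|\leq Cz^2,\qquad|\nabla b-\psi\otimes n|+|\dts b|\leq Cz .
\]
If $\phi$ is a smooth function of $(q,x)$, so is $b$.
\end{Lemma}

Let $\chi(t,x)$ be a function supported in $\{z<z_0\}$, with $\chi$ and $\nabla\chi$ Lipschitz. The field
\begin{equation}\label{fake}
v:=\div(\chi a)=\chi\tilde\phi+(\partial_n\chi)\,b-(b\cdot\nabla\chi)\,n ,
\end{equation}
extended by $0$, is a slip field with slip $\chi|_{z=0}\,[\phi]$.

Let us compute $\cW_t(v)$. We have $\int\nabla\tu^T:\nabla v=0$, as one sees by approximating $\tu$ in $H^1$ by smooth fields vanishing near the boundary and using $\div v=0$. Hence
\begin{equation}\label{null}
2\int D(u):D(v)=\int\nabla\tu:\nabla v=2\int D(u):\nabla v=2\int\curl\tu:\nabla v .
\end{equation}
Moreover $\partial_tv+u\cdot\nabla v=\dts v+\tu\cdot\nabla v$, and $\int u_i\cdot(\tu\cdot\nabla v)=-\int v\cdot A\tu$ over the $i$-th collar. Therefore
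\begin{equation}\label{Wv}
\cW_t(v)=\int_0^t\!\int\Big(u\cdot\dts v-v\cdot A\tu+\tu\cdot(\tu\cdot\nabla v)-\nu\nabla\tu:\nabla v\Big)dx\,ds-\Big[\int u\cdot v\,dx\Big]_0^t .
\end{equation}

We now choose a layer of variable width. Let $\Theta$ be a smooth positive function on $[0,T]\times\partial\cF_0$, independent of $\nu$. In the $i$-th collar we put
\[
\theta(t,x):=\Theta(t,q_i^{-1}(x^\flat)),\qquad\delta:=\nu/\theta .
\]

\begin{Proposition}\label{PropFric}
As $\nu\to0$, uniformly in $t\leq T_1$,
\begin{equation}\label{fric}
\cW_t(\phi)=\int_0^t\!\int_{z<\delta}\frac2\delta\Big(1-\frac z\delta\Big)\Big(\nu\,\psi\cdot\partial_n\tu-(\psi\cdot\tu)(n\cdot\tu)\Big)dx\,ds+O(\nu^{1/2}),
\end{equation}
where the remainder depends on $\Theta$. The same formula holds with $\partial_n\tu$ replaced by $(\nabla u)n$, by $2D(u)n$, or by $2(\curl u)n$.
\end{Proposition}

\begin{proof}
In \eqref{fake} we take
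\[
\chi:=\kappa(z)\,\chi_0(z/\delta),\qquad\chi_0(r):=\frac{1-(1-r)_+^3}{3r}.
\]
The function $\chi_0$ is $C^2$ on $[0,\infty)$, with $\chi_0(0)=1$ and $|r^k\chi_0^{(k)}(r)|\leq C/(1+r)$ for $k\leq2$. By \eqref{onlyslip}, $\cW_t(\phi)=\cW_t(v)$.

Let $m:=\nu/(\nu+z)$, so that $\chi=O(m)$. In the derivatives of $\chi$ up to order two, each normal derivative costs a factor $1/z$. Tangential derivatives and $\dts$ cost a bounded factor, since they only act on $\theta$.
Lemma \ref{LemPot} then gives $|v|+|\dts v|\leq Cm$, and shows that the last term of \eqref{fake} has gradient $O(m)$. The first two terms give
\[
\nabla v=(2\partial_n\chi+z\partial_n^2\chi)\,\psi\otimes n+O(m).
\]
Since $2\partial_n\chi+z\partial_n^2\chi=\partial_n^2(z\chi)$, we obtain for small $\nu$
\[
\nabla v=-\frac2\delta\Big(1-\frac z\delta\Big)_+\psi\otimes n+O(m).
\]
We insert this in \eqref{Wv}. As $\|m\|_{L^2(z<z_0)}\leq C\nu^{1/2}$, the terms without $\nabla v$ are $O(\nu^{1/2})$, and $\nu\int_0^t\!\int m|\nabla\tu|=O(\nu)$.
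Since $m\leq\nu/z$, \eqref{hardy} and \eqref{bounds} give $\int_0^t\!\int m|\tu|^2=O(\nu^{1/2})$. This proves \eqref{fric}.
The variants follow in the same way from \eqref{null}, the bounded matrix $A$ contributing $O(\nu)$.
\end{proof}

\section{Core of the proof of Theorem \ref{ThKato}}

Apply Lemma \ref{LemDiffeo} with $\cK_0=q^E([0,T])$. Let $T_\nu$ be the first time at which $|q-q^E|=\eps_0$, or $T$ if there is no such time. Up to $T_\nu$, the configuration $q$ stays in a compact subset of $\cQ$ independent of $\nu$. In particular $T_\nu\in I$.

On $[0,T_\nu]$ we set $\Lambda:=\Lambda_{q^E(t),q(t)}$ and define $w$ by
\[
w\circ\Lambda=(\nabla\Lambda)\,u^E .
\]
Since $\Lambda$ preserves volume and is rigid near the solids, $w$ is a slip field along $q$, with bounds independent of $\nu$. Its slip on $\partial\cS_i$ is $\psi_i^E$. We introduce
\[
\cE:=\tfrac12\|u-w\|_q^2+|q-q^E|^2 .
\]

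\begin{Proposition}\label{PropRel}
For $t\leq T_\nu$,
\begin{equation}\label{rel}
\cE(t)+\cD(t)\leq\cE(0)+C\nu^{1/2}+C\int_0^t\cE\,ds+\cW_t(w).
\end{equation}
Moreover $|\dot q-\dot q^E|^2+\|u-u^E\|^2_{L^2(\cF(q)\cap\cF(q^E))}\leq C\cE$ and $\|u-u^E\|_2^2\leq C(\cE+\cE^{1/2})$.
\end{Proposition}

\begin{proof}
We have $u_i\circ q_i=\dot q_i$ and $w_i\circ q_i=Q_i(Q_i^E)^T\dot q_i^E$. Hence $|\dot q-\dot q^E|\leq C\cE^{1/2}$, and $\frac d{dt}|q-q^E|^2\leq C\cE$. As $\Lambda_{q^*,q^*}=\mathrm{Id}$, it follows that
\begin{equation}\label{Lam}
\|\Lambda-\mathrm{Id}\|_{C^2}\leq C|q-q^E|,\qquad\|\partial_t\Lambda\|_{C^1}\leq C\cE^{1/2}.
\end{equation}
Thus $|w-u^E|\leq C|q-q^E|$ in $\cF(q)\cap\cF(q^E)$ and in each $\cS_i(q)\cap\cS_i(q^E)$. The remaining set has measure $O(|q-q^E|)$, and $w=u^E$ outside a fixed compact set. This proves the last assertions.

We now expand $\frac12\|u-w\|_q^2$. We use \eqref{energy} for $\|u\|_q^2$, \eqref{defW} for $(u,w)_q$, and \eqref{transport} for $\|w\|_q^2$. This gives
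\begin{multline*}
\Big[\tfrac12\|u-w\|_q^2\Big]_0^t+\cD(t)\leq\cW_t(w)+2\nu\int_0^t\!\int_\cF D(u):D(w)\\
-\int_0^t\!\int(u-w)\cdot\Big(\rho_q(\partial_tw+u\cdot\nabla w)-(\rho_q-1)g\Big).
\end{multline*}
The viscous term is $O(\nu^{1/2})$. In the last integrand, replacing $u\cdot\nabla w$ by $w\cdot\nabla w$ changes the space integral by $O(\cE)$. By the chain rule,
\[
(\partial_tw+w\cdot\nabla w)\circ\Lambda=(\partial_t+u^E\cdot\nabla)\big((\nabla\Lambda)u^E\big)-(\nabla w\circ\Lambda)\,\partial_t\Lambda .
\]
By \eqref{Lam}, this differs from $\partial_tu^E+u^E\cdot\nabla u^E$ by $O(\cE^{1/2})$ in $L^2$. Since $\rho_q\circ\Lambda=\rho_{q^E}$, the space integral equals
\[
\int\big((u-w)\circ\Lambda\big)\cdot\Xi\,dx+O(\cE).
\]
The field $(\nabla\Lambda)^{-1}\big((u-w)\circ\Lambda\big)$ belongs to $\cH(q^E)$, so it is orthogonal to $\Xi$. By \eqref{Lam} it differs from $(u-w)\circ\Lambda$ by $O(\cE)$ in $L^2$. Hence the whole integral is $O(\cE)$, and \eqref{rel} follows.
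\end{proof}

\section{End of the proof of Theorem \ref{ThKato} and proof of Theorem \ref{ThSep}}

\subsection{Sufficiency of (v) and (vi)}

Let $0<c'\leq c$. We apply Proposition \ref{PropFric} to $w$ on $[0,T_\nu]$, with $\Theta=1/c'$, so that $\delta=c'\nu$. By \eqref{poinc} and \eqref{bounds}, for small $\nu$ the quadratic term in \eqref{fric} is at most
\[
C\delta\int_0^{T_\nu}\!\int_{z<\delta}|\nabla\tu|^2\leq Cc',
\]
with $C$ independent of $c'$. We claim that, for fixed $c'$, the linear term is bounded above by $o(1)$, uniformly in $t$.

Under (v), this term is at most $C(c'\nu)^{-1}\int_{\Gamma_{c\nu}}\nu|\mathsf Lu|$, up to $O(\nu^{1/2})$. The function $\nu|\mathsf Lu|$ is bounded in $L^2$ for the measure $\nu^{-1}dx\,dt$ on $\Gamma_{c\nu}$, whose total mass is bounded. By (v) it tends to $0$ in measure, hence in $L^1$.

Under (vi), we integrate by parts along the normals. The boundary terms vanish, and the Jacobian of the normal coordinates contributes $O(\nu^{1/2})$. The linear term is then
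\[
\frac{2}{c'^2\nu}\int_0^t\!\int_{z<c'\nu}\psi\cdot\tu\,dx\,ds+O(\nu^{1/2}).
\]
By \eqref{poinc}, $(\psi\cdot\tu)_+$ is bounded in $L^2$ for the same measure, and by (vi) it tends to $0$ in measure. The claim follows again.

In both cases, \eqref{rel}, \eqref{data} and Gronwall's lemma give $\limsup_{\nu\to0}\sup_{[0,T_\nu]}\cE\leq Cc'$. Since $c'$ is arbitrary, $\sup_{[0,T_\nu]}\cE\to0$.
Therefore $T_\nu=T$ for small $\nu$, and (i) follows from Proposition \ref{PropRel}. Theorem \ref{ThKato} is proved.

\subsection{Proof of Theorem \ref{ThSep}}

We adapt the width of the layer to the local slip, in the spirit of the background flow method \cite{DC}.
Given $\eps>0$, we choose a smooth positive $\Theta$ such that $|\psi|\leq\theta\leq|\psi|+\eps$, where $\psi$ is the slip of $w$. This choice involves only the Euler solution.

On each normal segment let $\eta:=\nu\int_0^\delta|\partial_n\tu|^2dz$. Then $|\tu|^2\leq z\eta/\nu$. Since $\psi\cdot n=0$, we also have $|(\psi\cdot\tu)(n\cdot\tu)|\leq\frac12|\psi||\tu|^2$.
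The integral over this segment of the integrand in \eqref{fric} is thus at most
\[
\frac2{\sqrt3}\,|\psi|\,(\theta\eta)^{1/2}+\frac{|\psi|}{6\theta}\,\eta\leq\theta|\psi|^2+\frac\eta2 .
\]
The Jacobian of the normal coordinates is $1+O(\nu)$ in the layer, so
\[
\cW_t(w)\leq\tfrac12\cD(t)+\int_0^t\!\int_{\partial\cF}(|\psi|+\eps)|\psi|^2+o(1).
\]
We insert this in \eqref{rel} and apply Gronwall's lemma. Letting $\nu\to0$ and then $\eps\to0$, we obtain the required bound for $\cE+\cD$, and hence for $Z$, on $[0,\min(t,T_\nu)]$.

If $T_\nu<t$ along a sequence $\nu\to0$, then $\cE(T_\nu)\geq\eps_0^2$ along that sequence. In that case $\int_0^t\!\int|[u^E]|^3\geq\eps_0^2/C$. Since $Z$ is bounded on $I$ by \eqref{bounds}, the estimate holds after enlarging $C$.

\section{Proof of Theorems \ref{ThAcc} and \ref{ThSharp}}

We return to the setting of Section \ref{SecFake}. We first reduce the accelerations to the time derivative of $\cW_t(\phi)$, for finitely many fields $\phi$. We then estimate this derivative with fake layers built from the heat kernel.

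\subsection{Added mass}\label{SecAdded}

Call a family of fields $V(q,\cdot)$ on $\cF(q)$ \emph{regular} if, for all $q^*$ and $k$, the map $q\mapsto V(q,\Lambda_{q^*,q}(\cdot))\in H^k(\cF(q^*))$ is smooth near $q^*$.
A family $\phi(q)\in\cH(q)$ is regular if its fluid part is regular and its rigid parts are smooth in $q$. In that case $\phi(q(t))$ is a slip field, and its time derivative is linear in $\dot q$.

Let $\mathbb P_q$ be the Leray projector of $\cF(q)$, its values being extended by $0$. The next lemma is standard; a proof is in the Appendix.

\begin{Lemma}\label{LemProj}
The projector $\mathbb P_q$ preserves regular families. For every $N$-tuple $\lambda$ of rigid fields there is a unique element of $\cH(q)$ which has rigid parts $\lambda$ and is a gradient in $\cF(q)$, and these elements form a regular family.
\end{Lemma}

Let $\phi^j(q)$ be these Kirchhoff fields, as $\lambda$ runs through a basis. Let $\xi_j$ be the coordinates of $(u_1,\dots,u_N)$ in that basis.
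The field $u-\sum_j\xi_j\phi^j$ lies in the range of $\mathbb P_q$, so it is orthogonal to gradients. Consequently, for any $V\in L^2(\cF(q))$,
\begin{equation}\label{kirch}
\mu_j:=(u,\phi^j)_q=\big(M(q)\xi\big)_j,\qquad\int_\cF u\cdot V=(u,\mathbb P_qV)_q+\sum_j\xi_j\int_\cF\phi^j\cdot V .
\end{equation}
Here $M(q)$, the Gram matrix of the $\phi^j$, is smooth and positive definite.

It follows that $\dot q=\mathsf M(q)\mu$ for a smooth matrix $\mathsf M$. We define
\[
\cA(q,u):=\big(d\mathsf M(q)\,\dot q\big)\mu+\mathsf M(q)\big(\cB(u,\phi^j)\big)_j ,
\]
where $\dot q$ and $\partial_t\phi^j$ are expressed through the rigid parts of $u$. This is a quadratic polynomial in $u$ which contains no derivative of $u$. Its coefficients are bounded, and they are continuous in measure and in $L^2$ with respect to $q$. The boundedness and continuity announced in Section 3 follow, and \eqref{Eulerweak} gives $\ddot q^E=\cA(q^E,u^E)$.

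For a Leray solution, \eqref{defW} gives, in the sense of distributions,
\begin{equation}\label{acc}
\ddot q=\cA(q,u)-\mathsf M(q)\Big(2\nu\int_\cF D(u):D(\phi^j)+\frac d{dt}\cW_t(\phi^j)\Big)_j .
\end{equation}
The viscous integral is $O(\nu^{1/2})$ in $L^2(0,T_1)$, so only the last term has to be estimated.

\begin{Remark}
Suppose that $u^E(T)$ is a gradient in the fluid, as happens for a system released from rest. Then the conditions of Theorem \ref{ThKato} are also equivalent to the following one: $I=[0,T]$ for small $\nu$, and $(q,\dot q)(T)\to(q^E,\dot q^E)(T)$.
Indeed, at time $T$ we then have $\|u\|_q^2\geq M(q)\xi\cdot\xi\to\|u^E\|^2_{q^E}$, which gives (iii) as in Section \ref{SecEasy}.
\end{Remark}

We shall need a preliminary estimate on time increments, with an exponent larger than $1/2$.

\begin{Lemma}\label{LemIncr}
Let $\Pi(t):=\int_\cF u\cdot V(q)+\beta(q)\cdot\xi$, with $V$ regular and $\beta$ smooth. Then $\Pi$ is bounded and, for $0<\tau\leq\min(1,T_1)$,
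\[
\|\Pi(\cdot+\tau)-\Pi\|_{L^2(0,T_1-\tau)}\leq C\nu^{-1/2}\tau^{3/4}.
\]
\end{Lemma}

\begin{proof}
Smooth functions of $q$ are Lipschitz in time. By \eqref{kirch} and Lemma \ref{LemProj}, it therefore suffices to treat $\Pi=(u,\phi)_q$, where $\phi(q)\in\cH(q)$ is regular.

Take $\chi=\kappa(z/\delta)$ in \eqref{fake}, with $\delta=\sqrt{\nu\tau}$. Then $v$ is supported in $\{z<z_0\delta\}$, and $|v|+|\dts v|+\delta|\nabla v|\leq C$. Since $a$ vanishes on the boundary,
\[
\Big|\int u\cdot v\Big|=\Big|\int\chi\,a:\nabla u\Big|\leq C\delta^{3/2}\|\nabla u\|_2 .
\]
We compare \eqref{defW} and \eqref{Wv}, using $\cW_t(\phi)=\cW_t(v)$. This shows that $\Pi-\int u\cdot v$ is absolutely continuous. By \eqref{hardy}, its derivative is bounded by $C(1+\nu\delta^{-1/2})(1+\|\nabla u\|_2)$.
As $\|\nabla u\|_{L^2_{t,x}}\leq C\nu^{-1/2}$, the norm of the increment is at most
\[
C\nu^{-1/2}\big(\delta^{3/2}+\tau+\tau\nu\delta^{-1/2}\big)\leq C\nu^{-1/2}\tau^{3/4}.\qedhere
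\]
\end{proof}

\subsection{Reduction to a heat equation}

Let $\phi$ be one of the Kirchhoff fields. With the field $b$ of Lemma \ref{LemPot}, we define in the collars
\[
X:=b/z,\qquad B:=X\otimes n-n\otimes X,\qquad Y:=\div B .
\]
These fields are smooth in $(q,x)$, and $X=[\phi]$ on the boundary. We introduce a moment of the vorticity and a dissipation density,
\[
\omega(t,z):=\langle B:\nabla u\rangle,\qquad e(t,z):=\nu\langle1+|\nabla u|^2\rangle .
\]
They satisfy
\begin{equation}\label{omega}
\omega^2\leq Ce/\nu,\qquad\|e\|_{L^1((0,T_1)\times(0,z_0))}\leq\cD(T_1)+C\nu .
\end{equation}
Integrating by parts, we find
\[
\Pi(t):=\int_0^{z_0}\kappa\,\omega\,dz=-\int_\cF u\cdot\div(\kappa B)-\sum_i\int_{\partial\cS_i}u_i\cdot X ,
\]
so that Lemma \ref{LemIncr} applies to this function $\Pi$.

From now on a prime denotes $\partial_z$. Let $K(s,z)$ be smooth on $[0,t]\times[0,z_0]$, and vanish at $z=0$ and near $z=z_0$. The choice $\chi=K/z$ in \eqref{fake} gives
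\[
v=\div(KB)=K'X+KY,\qquad[v]=K'|_{z=0}\,[\phi].
\]

\begin{Lemma}\label{Lem1D}
There are functions $F_\partial(s)$ and $F_k(s,z)$, $k=0,1,2$, independent of $K$, such that
\begin{multline}\label{oneD}
\cW_t(v)=-\Big[\int u\cdot v\Big]_0^t+\int_0^tF_\partial\,K'|_{z=0}\,ds\\
+\int_0^t\!\int_0^{z_0}\Big(-\omega\,(\partial_sK+\nu K'')+F_2K''+F_1K'+F_0K\Big)dz\,ds .
\end{multline}
They satisfy $|F_\partial|\leq C\nu$, $\|F_k\|_{L^2_{s,z}}\leq C\nu^{-1/4}$, and
\begin{equation}\label{F2}
|F_2(s,z)|\leq C\langle|\tu|^2\rangle\leq C\nu^{-1}z^{1/2}\int_0^zy^{1/2}e(s,y)\,dy .
\end{equation}
\end{Lemma}

\begin{proof}
We substitute in \eqref{Wv} the expressions
\begin{align*}
\dts v&=\div\big((\partial_sK)B\big)+K'\dts X+K\dts Y,\\
\nabla v&=K''X\otimes n+K'(\nabla X+Y\otimes n)+K\nabla Y .
\end{align*}
The first term of $\dts v$ contributes $-\int\omega\,\partial_sK\,dz$, because $\partial_sK=0$ at $z=0$.
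The first term of $\nabla v$, inserted in the quadratic term, gives $F_2:=\langle(\tu\cdot X)(\tu\cdot n)\rangle$.
In the viscous term, which we write with $\curl\tu$ by \eqref{null}, it gives
\[
-\nu\int K''\langle B:\nabla\tu\rangle\,dz=-\nu\int K''\omega\,dz+\nu\int K''\langle B:A\rangle\,dz .
\]
We integrate the last term by parts in $z$. This produces $F_\partial$ and an $O(\nu)$ contribution to $F_1$.

All the other terms contain only $K$ or $K'$, and $|F_0|+|F_1|\leq C\langle1+|\tu|^2+\nu|\nabla u|\rangle$.
The function $\langle|\tu|^2\rangle$ is bounded in $L^1_z$. By \eqref{hardy}, the square of its $L^2_z$ norm is thus at most $C(1+\|\nabla u\|_2)$. Together with \eqref{bounds}, this gives the $L^2_{s,z}$ bounds.
Finally, \eqref{F2} follows from $|\tu(z)|^2\leq2z^{1/2}\int_0^zy^{1/2}|\partial_n\tu|^2dy$ on each normal.
\end{proof}

\subsection{A pointwise estimate of the friction}

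Let $W(t):=\cW_t(\phi)$, which is a continuous function of $t$. We average the dissipation backward in time, over the diffusion time associated with each distance to the boundary:
\[
\bar e(t):=\int_0^t\!\int_0^{z_0}\mathcal N(\tau,y)\,e(t-\tau,y)\,dy\,d\tau,\qquad
\mathcal N(\tau,y):=\frac1\tau\Big(\frac{y^2}{\nu\tau}\Big)^{1/4}\exp\Big(-\frac{y^2}{16\nu\tau}\Big).
\]
The integral $\int_0^\infty\mathcal N\,d\tau$ is finite and independent of $y$ and $\nu$. Therefore
\begin{equation}\label{ebar}
\|\bar e\|_{L^1(0,T_1)}\leq C(\cD(T_1)+\nu).
\end{equation}

\begin{Proposition}\label{PropPoint}
The function $W$ is absolutely continuous on $[0,T_1]$, and almost everywhere
\[
|\dot W|\leq C\big(\bar e^{\,2/3}+\bar e^{\,1/2}+\mathcal I\big)+\mathcal R,\qquad\text{with }\ \|\mathcal R\|_{L^2(0,T_1)}\leq C\nu^{1/4}.
\]
\end{Proposition}

\begin{proof}
We prove an estimate for each time scale $\sigma\in(0,\nu]$, and then choose $\sigma$ at each time according to the local dissipation. The idea of such a choice of scale comes from \cite{VY1,VY2}.

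\emph{The test function.}
Let $G(\tau,z):=\sqrt{\nu/(\pi\tau)}\,\exp(-z^2/(4\nu\tau))$. It solves $\partial_\tau G=\nu G''$, and $-G'(\cdot,z)$ is an approximate identity in $\tau>0$ as $z\to0^+$.
Let $\zeta_\sigma(\tau):=\zeta(\tau/\sigma)$, where $\zeta$ is a smooth cut-off equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $\varphi\in C_c^\infty(0,T_1)$, extended by $0$, we set
\[
H(s,z):=\int_0^\sigma\varphi(s+\tau)\,\zeta_\sigma(\tau)\,G(\tau,z)\,d\tau,\qquad K(s,z):=\kappa(z)\big(H(s,0)-H(s,z)\big).
\]
For $z>0$, an integration by parts in $\tau$ gives
\[
\partial_sH+\nu H''=-\int_0^\sigma\varphi(s+\tau)\,\dot\zeta_\sigma(\tau)\,G(\tau,z)\,d\tau .
\]
All the $s$-derivatives of $H$ are bounded, so this equation shows that $H$ is smooth up to $z=0$.
Moreover $K(s,0)=0$, $K'(s,0)=\varphi(s)$ and $K(T_1,\cdot)=0$. By \eqref{onlyslip} and \eqref{defW},
\[
\cW_{T_1}(v)=\cW_{T_1}(\varphi\phi)=-\int_0^{T_1}W\dot\varphi\,dt .
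\]
Finally,
\begin{multline*}
\partial_sK+\nu K''=\kappa\,\partial_sH(s,0)+\kappa\int_0^\sigma\varphi(s+\tau)\,\dot\zeta_\sigma\,G\,d\tau\\
+\nu\kappa''\big(H(s,0)-H\big)-2\nu\kappa'H'.
\end{multline*}
We insert these expressions in \eqref{oneD} and put $t=s+\tau$. Each term takes the form $\int\varphi(t)f(t)\,dt$, and we now bound the various functions $f$. The bounds also justify the use of Fubini's theorem. Functions of $s$ are extended by $0$ for $s<0$.

\emph{(a) The term $\kappa\,\partial_sH(s,0)$.}
Let $G_\sigma(\tau):=\zeta_\sigma(\tau)G(\tau,0)$, so that $|\dot G_\sigma|\leq C\nu^{1/2}\tau^{-3/2}$. We have
\[
\partial_sH(s,0)=-\int_0^\sigma\big(\varphi(s+\tau)-\varphi(s)\big)\dot G_\sigma(\tau)\,d\tau .
\]
Hence $f(t)=\int_0^\sigma(\Pi(t-\tau)-\Pi(t))\,\dot G_\sigma(\tau)\,d\tau$.
The part $\tau>t$ is at most $C(\nu/t)^{1/2}\leq C\mathcal I(t)$. The remaining part is at most
\[
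C\nu^{1/2}\int_0^{\min(\nu,t)}|\Pi(t-\tau)-\Pi(t)|\,\tau^{-3/2}\,d\tau .
\]
By Lemma \ref{LemIncr}, this function has $L^2$ norm at most $C\int_0^\nu\tau^{-3/4}d\tau\leq C\nu^{1/4}$.

\emph{(b) The term containing $\dot\zeta_\sigma$.}
Here $\sigma/2\leq\tau\leq\sigma$. By \eqref{omega} and the Cauchy-Schwarz inequality,
\begin{align*}
|f(t)|&\leq C\sigma^{-3/2}\int_{\sigma/2}^\sigma\!\int_0^{z_0}e(t-\tau,z)^{1/2}\exp\Big(-\frac{z^2}{4\nu\tau}\Big)dz\,d\tau\\
&\leq C\sigma^{-3/2}\,\bar e(t)^{1/2}\Big(\int_{\sigma/2}^\sigma\!\int_0^\infty\mathcal N^{-1}\exp\Big(-\frac{z^2}{2\nu\tau}\Big)dz\,d\tau\Big)^{1/2}.
\end{align*}
The last double integral is $C\sigma^2(\nu\sigma)^{1/2}$. Thus $|f|\leq C(\nu/\sigma)^{1/4}\,\bar e^{\,1/2}$.

\emph{(c) The part $-\kappa F_2H''$ of $F_2K''$.}
We have $|G''|\leq C\nu^{-1/2}\tau^{-3/2}\exp(-z^2/(8\nu\tau))$, and hence
\[
\nu^{-1}y^{1/2}\int_y^\infty z^{1/2}|G''(\tau,z)|\,dz\leq C(\tau/\nu)^{1/2}\mathcal N(\tau,y).
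\]
By \eqref{F2}, and since $\tau\leq\sigma$, we obtain $|f|\leq C(\sigma/\nu)^{1/2}\,\bar e$.

\emph{(d) The other space-time terms.}
They are convolutions in time of $F_0$, $F_1$, $F_2$ or $\nu\omega$ with kernels which are supported in $\tau\leq\nu$ and bounded by $Ck$, where $k(\tau,z):=G(\tau,0)+|G'(\tau,z)|$. For $\tau\leq\nu$,
\begin{equation}\label{kernel}
\|k(\tau)\|_{L^2(0,z_0)}\leq C\nu^{1/4}\tau^{-3/4},\qquad\|k(\tau)\|_{L^1(0,z_0)}\leq C\nu^{1/2}\tau^{-1/2}.
\end{equation}
The four functions are $O(\nu^{-1/4})$ in $L^2_{s,z}$, and $\int_0^\nu\|k(\tau)\|_{L^2}\,d\tau\leq C\nu^{1/2}$. By Young's inequality these terms are bounded by a function, independent of $\sigma$, whose $L^2$ norm is at most $C\nu^{1/4}$. The same holds for $F_\partial$.

\emph{(e) The initial term $\int u_0\cdot v(0)$.}
Here $f(t)=0$ for $t>\nu$, and $|f(t)|\leq C\int_{z<z_0}|u_0|\,k(t,z)\,dx$ otherwise. By \eqref{kernel}, $|f|\leq C\mathcal I$.

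\emph{Choice of $\sigma$.}
We have shown that the distribution $\dot W$ is an integrable function. Moreover, for each $\sigma\in(0,\nu]$, almost everywhere,
\[
|\dot W|\leq C(\nu/\sigma)^{1/4}\,\bar e^{\,1/2}+C(\sigma/\nu)^{1/2}\,\bar e+C\mathcal I+\mathcal R ,
\]
where $\mathcal R$ does not depend on $\sigma$. Outside one null set this holds for all rational $\sigma$, and then for all $\sigma\in(0,\nu]$ by continuity. We conclude by taking $\sigma=\nu\min(1,\bar e(t)^{-2/3})$.
\end{proof}

The decomposition in Theorem \ref{ThAcc} now follows from \eqref{acc}, Proposition \ref{PropPoint} and \eqref{ebar}, since $\cD(T_1)$ is bounded.

Under the conditions of Theorem \ref{ThKato}, we may take $T_1=T$ for small $\nu$, and $\cD(T)\to0$. By (i), $\cA(q,u)\to\cA(q^E,u^E)$ boundedly and at every time. Finally, $t^{-3/4}\in L^p(0,T)$ for $p<4/3$, and $t^{-1/2}\in L^{3/2}(0,T)$. This completes the proof of Theorem \ref{ThAcc}.

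\subsection{Proof of Theorem \ref{ThSharp}}

Here $\nu$ is fixed and constants may depend on it. We consider data with $\|u_0\|_2\leq\|u_*\|_2+1$. By \eqref{bounds}, there is a common $T_1>0$ such that $q([0,T_1])$ stays in a fixed compact subset of $\cQ$.

Let $\phi$ be the Kirchhoff field of a nonzero translation of the first body, the others being at rest. Its slip at $q^0$ is not identically zero. Otherwise $\phi$ would be in $H^1(\R^d)$ with zero divergence and zero curl, hence zero. Thus $\langle|X|^2\rangle$ is bounded below near $z=0$ at time $0$.

Let $P(\tau,z):=\int_0^z\erfc(y/\sqrt{4\nu\tau})\,dy$. It satisfies
\[
\partial_\tau P-\nu P''=G(\tau,0),\quad P'(\tau,0)=1,\quad0\leq P\leq C\tau^{1/2},\quad 0\leq P'\leq1,\quad\|P''\|_{L^1_z}\leq1 .
\]
We apply \eqref{oneD} on $[0,t]$ with $K(s,z)=\kappa(z)P(t+\eta-s,z)$, where $\eta>0$. Then $\cW_t(v)=W(t)$. We claim that the time integrals in \eqref{oneD} are $O(t^{1/2})$, uniformly for small $\eta$.
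Indeed, the term containing $G$ is $\int_0^t\Pi(s)\,G(t+\eta-s,0)\,ds$, and $\Pi$ is bounded. The term $F_2K''$ is bounded by $C\int_0^t(1+\|\nabla u\|_2)\,ds$, by \eqref{hardy}. The other terms are integrals of $L^2$ functions against bounded ones.

As $\eta\to0$, $v(t)\to0$ in $L^2$. With $\mu:=(u,\phi)_q$, we deduce from \eqref{defW} that
\[
\mu(t)-\mu(0)=-\mathcal J(t)+O(t^{1/2}),\qquad\mathcal J(t):=\int_{\cF_0}\kappa(z)\erfc\Big(\frac z{\sqrt{4\nu t}}\Big)X\cdot u_0\,dx .
\]
By \eqref{kirch}, $|\dot\mu|\leq C(1+|\ddot q|)$. Hardy's inequality in time then yields
\begin{equation}\label{lower}
\|\mathcal J(t)/t\|_{L^{4/3}(0,T_1)}\leq C\big(1+\|\ddot q\|_{L^{4/3}(0,T_1)}\big).
\end{equation}

Choose $K_*\in H_0^1(0,z_0)$, smooth for $z>0$ and vanishing near $z_0$, such that $K_*'$ is a positive multiple of $z^{-1/2}|\log z|^{-3/4}$ near $0$. We scale it so that $\|\div(K_*B)\|_2<\eps$.
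For $u_0=u_*+\div(K_*B)$, the bounded parts of $u_0$ contribute $O(t^{1/2})$ to $\mathcal J$. The singular part $K_*'X$ has a nonnegative integrand near the boundary. Keeping only the range $\sqrt{\nu t}<z<2\sqrt{\nu t}$, we find that for small $t$
\[
\mathcal J(t)\geq C^{-1}t^{1/4}|\log t|^{-3/4}.
\]
Hence $\mathcal J(t)/t\notin L^{4/3}(0,T_1)$.

Now approximate $K_*$ in $H^1_0$ by functions $K_l\in C_c^\infty(0,z_0)$. The functions $\mathcal J$ associated with the data $u_*+\div(K_lB)$ converge pointwise to the previous one. By Fatou's lemma, the left-hand side of \eqref{lower} tends to infinity with $l$. The field $v_*=\div(K_lB)$, with $l$ large, has the required properties.

\section{Planar flows with infinite energy}\label{SecInf}

Let $d=2$, let $\Omega$ be unbounded, and fix $\gamma\in\R$. Let $\beta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $R\geq2$ we set
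\[
\bar u_R(x):=\frac{\gamma}{2\pi}\,\beta\Big(\frac{|x|}R\Big)\frac{x^\perp}{|x|^2}.
\]
We consider velocities $U\in\bar u_R+L^2$, which allows a circulation $\gamma$ at infinity. This class does not depend on $R$.

The field $\bar u_R\cdot\nabla\bar u_R$ is a gradient. As long as the solids lie in $\{|x|<R\}$, the field $u:=U-\bar u_R$ therefore solves the previous system with the additional force
\[
\mathsf F_\nu(u):=\nu\Delta\bar u_R-\bar u_R\cdot\nabla u-u\cdot\nabla\bar u_R .
\]
We modify the definitions accordingly, for every $R$ and on every interval $[0,t]$ during which the solids lie in $\{|x|<R\}$. In Definition \ref{DefLeray}, we add $\int\mathsf F_\nu(u)\cdot\phi$ to $\cB(u,\phi)$, and we add $\int_0^t\!\int\mathsf F_\nu(u)\cdot u$ to the right-hand side of \eqref{energy}. In Definition \ref{DefEuler}, we subtract $\mathsf F_0(u^E)$ from $\Xi$.

\begin{Theorem}\label{ThInf}
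Assume that $U_0-U^E(0)\to0$ in $L^2$. Then Theorems \ref{ThKato} and \ref{ThSep}, and the convergence statements of Theorem \ref{ThAcc}, hold for $u=U-\bar u_R$ and $u^E=U^E-\bar u_R$, for any large enough $R$.
\end{Theorem}

\begin{proof}
We have $\|\nabla\bar u_R\|_\infty+\|\Delta\bar u_R\|_2\leq CR^{-2}$ and $\|u_0\|_2^2\leq C\log R$. The transport term does no work, so
\begin{equation}\label{work}
\Big|\int\mathsf F_\nu(u)\cdot u\Big|\leq CR^{-2}\big(1+\|u\|_2^2\big).
\end{equation}
By Gronwall's lemma, $\|u\|_2^2+\cD\leq C\log R$ as long as the solids lie in $\{|x|<R\}$. The bodies thus travel a distance at most $C\sqrt{\log R}$. For large $R$ they never leave $\{|x|<R/2\}$, and \eqref{bounds} holds. The same applies to the Euler solution.
We take $R$ so large that $\bar u_R$ also vanishes in the collars and wherever $\Lambda\neq\mathrm{Id}$.

The fake layers are then supported where $\mathsf F_\nu(u)=0$, so Section \ref{SecFake} is unchanged. Since $w=u^E$ on the support of $\bar u_R$, the only new term in Proposition \ref{PropRel} is
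\[
\int(u-w)\cdot\big(\mathsf F_\nu(u)-\mathsf F_0(u^E)\big)=-\int(u-w)\cdot\big((u-w)\cdot\nabla\bar u_R\big)+O(\nu),
\]
which is at most $C(\cE+\nu)$.
For a regular family $\phi$, an integration by parts shows that $\int\mathsf F_\nu(u)\cdot\phi$ is a bounded linear form in $u\in L^2$, independent of $\nu$, plus $O(\nu)$. We include this form in $\cA$, and the proof of Theorem \ref{ThAcc} goes through.

It remains to check that (ii) implies (iii). By \eqref{work}, the argument of Section \ref{SecEasy} now gives $\limsup_{\nu\to0}\cD(T)\leq CR^{-2}\log R$. Neither condition (ii) nor this upper limit depends on $R$. Letting $R\to\infty$ gives (iii).
\end{proof}

\section{Appendix.}

\subsection{Proof of Lemma \ref{LemDiffeo}}

A rigid field $\lambda=\ell+Ax$ is the divergence of the skew symmetric matrix field
\[
\alpha[\lambda]:=\frac{\ell\otimes x-x\otimes\ell}{d-1}+\frac{Ax\otimes x-x\otimes Ax}{d}.
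\]
For $i\geq1$, let $\beta_i$ be a smooth cut-off equal to $1$ near $\cS_i^0$. We choose its support so close to $\cS_i^0$ that, for $q^*$ near $\cK_0$, the supports of the functions $\beta_i\circ(q_i^*)^{-1}$ are disjoint from each other and from $\cS_0$.

For $q$ close to $q^*$, the displacement $q_i\circ(q_i^*)^{-1}$ is the time-one flow of a unique small rigid field $\lambda_i$, which is smooth in $(q^*,q)$. Let $\Lambda_{q^*,q}$ be the time-one flow of the divergence free field
\begin{equation}\label{ext}
\sum_{i=1}^N\div\Big(\big(\beta_i\circ(q_i^*)^{-1}\big)\,\alpha[\lambda_i]\Big).
\end{equation}
If $\eps_0$ is small, the trajectories starting near $\cS_i(q^*)$ stay in the region where this field equals $\lambda_i$. All the stated properties follow.

\subsection{Proof of Lemma \ref{LemPot}}

We define $b$ by the linear differential equation along the normals
\[
\partial_nb+(\Delta z)\,b-(\nabla^2z)\,b=\tilde\phi-(\tilde\phi\cdot n)\,n,\qquad b|_{z=0}=0 .
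\]
Since $(\nabla^2z)n=0$, the function $b\cdot n$ solves a homogeneous equation, and so it vanishes.
In the frame of the solid, the coefficients are smooth and independent of time. Duhamel's formula expresses $b$ as the integral of $\tilde\phi$ against a smooth kernel, over a normal segment of length $z$. Hence $b$, its tangential derivatives and $\dts b$ are $O(z)$. The equation then gives $\partial_nb=\psi+O(z)$. This proves the estimates and the statement on smoothness.

Next,
\[
\div a=\partial_nb+(\Delta z)b-(\nabla^2z)b-(\div b)\,n ,
\]
so that $\tilde\phi-\div a=fn$ with $f:=\tilde\phi\cdot n+\div b$. The field $fn$ is divergence free. Therefore the product of $f$ with the Jacobian of the normal coordinates is independent of $z$. Since $\psi\cdot n=0$, the estimates above give $f=O(z)$. Hence $f=0$.

\subsection{Proof of Lemma \ref{LemProj}}

Write $V-\mathbb P_qV=\nabla\Phi$ and $\Lambda=\Lambda_{q^*,q}$. The field $\nabla(\Phi\circ\Lambda)$ is the unique gradient in $L^2(\cF(q^*))$ such that
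\[
(\mathrm{Id}-\mathbb P_{q^*})\Big((\nabla\Lambda)^{-1}(\nabla\Lambda)^{-T}\,\nabla(\Phi\circ\Lambda)\Big)=(\mathrm{Id}-\mathbb P_{q^*})\Big((\nabla\Lambda)^{-1}\,V\circ\Lambda\Big).
\]
By elliptic regularity for the Neumann problem, $\mathbb P_{q^*}$ is bounded on $H^k(\cF(q^*))$. The operator on the left acts on the gradients belonging to $H^k$. It is smooth in $q$ and equals the identity at $q=q^*$. Its inverse is thus smooth near $q^*$, which proves the first assertion.

In the fluid, the Kirchhoff field with rigid parts $\lambda$ is obtained by applying $\mathrm{Id}-\mathbb P_q$ to the field \eqref{ext} written with $q^*=q$. It is therefore regular. It is unique because the difference of two such fields is a gradient which lies in the range of $\mathbb P_q$.

\end{document}
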